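\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\Bx}{\hfill\ensuremath{\Box}}
\def\br{{\mathbf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{$t$-Pebbling in Diameter Two: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, a move sends one pebble across an edge at the price of
discarding a second. The $t$-pebbling number $\pi_t(G)$ is the least number
of pebbles that can deliver $t$ pebbles to any chosen vertex of $G$, however
they are placed at the start.

We give a short, self-contained proof of the theorem of Herscovici, Hester,
and Hurlbert that $\pi_t(G)\le\pi_1(G)+4t-4$ for every graph of diameter two.
In place of their decomposition into a matching and stars, we repeat a single
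step: take two closest vertices that hold three pebbles each, and push a
pebble from one toward the other.

The same argument yields the bound $\pi_1(G)\le n+1$ of Pachter, Snevily, and
Voxman, and it allows the $t$ pebbles to be delivered to different vertices.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices. A \emph{distribution}
$D$ on $G$ places $D(v)\ge 0$ pebbles on each vertex $v$, and its \emph{size}
$|D|$ is the total number of pebbles. A vertex with no pebbles is
\emph{empty}. We write $u\sim v$ when $u$ and $v$ are adjacent.

\medskip\noindent
\textbf{Definition}: If $u\sim v$ and $u$ holds at least two pebbles, a
\emph{pebbling move} from $u$ to $v$ deletes two pebbles from $u$ and adds one
to $v$. A distribution $T$, called the \emph{target}, is \emph{reachable} from
$D$ if zero or more moves, starting from $D$, leave at least $T(v)$ pebbles on
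every vertex $v$.

\medskip\noindent
\textbf{Definition}: For $t\ge1$, the \emph{$t$-pebbling number} $\pi_t(G)$ is
the least $k$ such that, for every vertex $\br$ (the \emph{root}), the target
of $t$ pebbles on $\br$ is reachable from every distribution of size at least
$k$. We abbreviate $\pi_1(G)$ to $\pi(G)$.

\medskip
Three facts will be used freely. First, $\pi(G)\ge n$, since one pebble on
each vertex other than $\br$ allows no move. Second, in a graph of diameter
$2$, four pebbles on one vertex can deliver a pebble to any vertex. Third, we
may set some pebbles aside to reach one part of a target and use the others to
reach the rest.

The paper is arranged as follows. Section~\ref{tpebbling} contains the new
proof of Theorem~\ref{main}, the main result of~\cite{HHH}, which says that
$\pi_t(G)\le\pi(G)+4t-4$ when $G$ has diameter $2$. The proof depends on no
earlier result. In Section~\ref{extensions} we obtain the same bound for all
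targets of size $t$.

\section{$t$-Pebbling}\label{tpebbling}

Section~\ref{earlier} reviews the known bounds and identifies the ideas we
take from them. Section~\ref{diamtwo} gives the proof.

\subsection{Earlier Bounds}\label{earlier}

Let $G$ have diameter $2$. Pachter, Snevily, and Voxman~\cite{PSV} proved that
$\pi(G)\le n+1$. Curtis, Hines, Hurlbert, and Moyer~\cite{CHHM} proved that
$\pi_t(G)\le n+7t-6$ by showing that some seven or fewer of the pebbles always
suffice to reach the root. They conjectured the bound $n+4t-3$ and gave graphs
that require this many pebbles. Herscovici, Hester, and Hurlbert~\cite{HHH}
settled the conjecture by proving Theorem~\ref{main}. Alc\'on, Gutierrez, and
Hurlbert~\cite{AGH} later used that theorem in finding $\pi_t(G)$ exactly when
some vertex is adjacent to all the others.

The proof in~\cite{HHH} is the only one we know of. By induction on $t$, it
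reduces to distributions in which no four pebbles can reach the root. It then
draws pebbles from a maximal matching among the vertices with three pebbles,
and afterward from a sequence of stars, whose yield is computed in a separate
lemma. A final count over the matching, three kinds of star centers, the
unused vertices, and their common neighbors shows that enough pebbles arrive.

We keep the opening induction. Lemma~\ref{count} is a form of the count of
empty vertices made in~\cite{CHHM,HHH}. The moves in Cases~1 and~2 of
Lemma~\ref{push} are the solutions of cost $5$ and $6$ in~\cite{CHHM}, and the
preference for adjacent pairs comes from the matching stage of~\cite{HHH}. The
simplification lies in Case~3 and in the quantity $\sigma$ defined below. When
an empty vertex blocks the way, we put a pebble on it and start over, and this
never decreases $\sigma$. As a result the matching, the stars, and the final
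count are all unnecessary.

\subsection{Graphs of Diameter 2}\label{diamtwo}

\begin{theorem}[Herscovici \emph{et al.}~\cite{HHH}]\label{main}
Every graph $G$ of diameter $2$ satisfies $\pi_t(G)\le\pi(G)+4t-4$ for all
$t\ge1$.
\end{theorem}

Throughout this section $G$ has diameter $2$.

\medskip\noindent
\textbf{Definitions}: A distribution $D$ is \emph{$\br$-cheap} if some four or
fewer of its pebbles suffice by themselves to put a pebble on $\br$. A vertex
is \emph{heavy} if it holds exactly three pebbles. A \emph{hole} is an empty
vertex with at least two heavy neighbors. The \emph{surplus} of $D$ is
\[
\sigma(D)=(\mbox{number of heavy vertices})-(\mbox{number of holes}).
\]

The first lemma supplies surplus, and the second spends it.

\begin{lemma}\label{count}
If $D$ is not $\br$-cheap, then every vertex holds at most three pebbles and
$\sigma(D)\ge|D|-n+1$.
\end{lemma}
\textbf{Proof}: Since $D$ is not $\br$-cheap, $\br$ is empty, no neighbor of
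$\br$ holds two or more pebbles, and no vertex holds four or more. Thus each
vertex $v$ with $D(v)\ge2$ has a common neighbor $w_v$ with $\br$. If $w_v$
held a pebble, three pebbles would reach $\br$. If $w_v$ had a second neighbor
with at least two pebbles, four would. So $\br$ and the vertices $w_v$ are
distinct and empty, and none of them is a hole. If $n_i$ vertices hold exactly
$i$ pebbles and there are $h$ holes, it follows that $n_0\ge 1+n_2+n_3+h$.
Hence
\[
|D|-n=2n_3+n_2-n_0\le n_3-h-1=\sigma(D)-1,
\]
as required.\Bx

\begin{lemma}\label{push}
Let $t\ge0$. If $D$ has at most three pebbles on every vertex and
$\sigma(D)\ge 3t-1$, then every target of size $t$ is reachable from $D$.
\end{lemma}
\textbf{Proof}: We use induction on $|D|$, for all $t$ at once. The case $t=0$
is trivial. If $t\ge1$ there are at least two heavy vertices; choose two, $u$
and $v$, as close together as possible. If $u\not\sim v$, then no two heavy
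vertices are adjacent, so $u$ and $v$ have a common neighbor $x$ with
$D(x)\le2$.

Each case below produces a smaller distribution $D'$ with at most three
pebbles on every vertex and no new heavy vertex. In particular, any new hole
is a vertex that has just been emptied.

\smallskip\noindent
\emph{Case 1: $u\sim v$.} Move from $u$ to $v$, and set aside the four pebbles
now on $v$. We lose two heavy vertices, and only $v$ can be a new hole.

\smallskip\noindent
\emph{Case 2: $u\not\sim v$ and $x$ is not empty.} Move from $u$ to $x$ and
from $x$ to $v$, and set aside the four pebbles now on $v$. We lose two heavy
vertices, and only $x$ can be a new hole, because $v$ has no heavy neighbor.

\smallskip\noindent
\emph{Case 3: $u\not\sim v$ and $x$ is empty.} Move from $u$ to $x$. We lose
one heavy vertex, we fill the hole $x$, and no vertex is emptied.

\smallskip
In Cases~1 and~2 we have $\sigma(D')\ge\sigma(D)-3\ge3(t-1)-1$. The four
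pebbles set aside deliver one pebble of the target, and by induction $D'$
delivers the other $t-1$. In Case~3 we have $\sigma(D')\ge\sigma(D)$, so by
induction $D'$ delivers all $t$.\Bx

\medskip\noindent
\textbf{Proof of Theorem~\ref{main}}: We use induction on $t$, the case $t=1$
being an identity. Let $t\ge2$, let $\br$ be a root, and let
$|D|\ge\pi(G)+4t-4$. If $D$ is $\br$-cheap, spend at most four pebbles to put
one on $\br$. At least $\pi(G)+4(t-1)-4$ others remain, and by induction they
put $t-1$ more on $\br$. If $D$ is not $\br$-cheap, Lemma~\ref{count} and
$\pi(G)\ge n$ give $\sigma(D)\ge4t-3\ge3t-1$, and Lemma~\ref{push} puts $t$
pebbles on $\br$.\Bx

\medskip
In~\cite{HHH} the conjecture of Curtis \emph{et al.}\ is deduced with the help
of the bound from~\cite{PSV}. Our two lemmas give that bound as well.

\begin{corollary}[\cite{PSV} for $t=1$; \cite{HHH} in general]\label{nbound}
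Every graph $G$ of diameter $2$ satisfies $\pi_t(G)\le n+4t-3$ for all
$t\ge1$.
\end{corollary}
\textbf{Proof}: Let $|D|\ge n+1$ and let $\br$ be a root. Either $D$ is
$\br$-cheap, or $\sigma(D)\ge2$ by Lemma~\ref{count} and we may apply
Lemma~\ref{push} with $t=1$. In both cases a pebble reaches $\br$, so
$\pi(G)\le n+1$. Now apply Theorem~\ref{main}.\Bx

\section{Extensions}\label{extensions}

Lemma~\ref{push} does not require the target to lie on one vertex. This lets
us bound the following invariant from~\cite{HHH}.

\medskip\noindent
\textbf{Definition} (Herscovici \emph{et al.}~\cite{HHH}): Let $\pi(G,t)$ be
the least $k$ for which all targets of size $t$ are reachable from all
distributions of size at least $k$.

\medskip
We always have $\pi_t(G)\le\pi(G,t)$. Herscovici \emph{et al.}\ conjectured
that equality holds for every graph, and they proved it for complete graphs,
cycles, trees, and cubes. Hurlbert and Seddiq~\cite{HS} added $2$-paths and
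the Kneser graphs $K(m,2)$. The next theorem is not stated in~\cite{HHH},
although the proof there also gathers pebbles in piles of four and could be
adapted to give it.

\begin{theorem}\label{targets}
Every graph $G$ of diameter $2$ satisfies $\pi(G,t)\le\pi(G)+4t-4$ for all
$t\ge1$. In particular, $\pi(G,t)=\pi_t(G)$ whenever equality holds in
Theorem~\ref{main}.
\end{theorem}
\textbf{Proof}: We again use induction on $t$, starting from
$\pi(G,1)=\pi(G)$. Let $t\ge2$, let $|D|\ge\pi(G)+4t-4$, let $T$ be a target
of size $t$, and choose $\br$ with $T(\br)\ge1$. If $D$ is $\br$-cheap, at
most four pebbles deliver one pebble to $\br$, and by induction the others
reach the rest of $T$. Otherwise Lemma~\ref{count} gives
$\sigma(D)\ge4t-3\ge3t-1$, and $T$ is reachable by Lemma~\ref{push}. The last
assertion follows from $\pi_t(G)\le\pi(G,t)$.\Bx

\end{document}
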